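\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\title{Tensor products and uniformly Kreiss bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonilla and M\"uller proved that the powers of a uniformly Kreiss bounded
Hilbert space operator can grow like $n^{1-\e}$, for any $\e\in(0,1)$. We give
a short, self-contained proof. If $S$ is the backward shift with weights
$(j/(j-1))^{(1-\e)/2}$, then $T=S^*\otimes S$ satisfies
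$\|T^n\|=(n+1)^{1-\e}$ exactly, and the Cauchy--Schwarz inequality shows that
$T$ is uniformly Kreiss bounded with constant $1/\e$.

We also shorten the proof of the companion estimate
$\|T^n\|=O(n/\sqrt{\log n})$ for Kreiss bounded operators on Hilbert spaces.

2020MSC: 47A10, 47A35, 47A80, 47B37
\end{abstract}

\section{Introduction}

In what follows $H$ is a complex Hilbert space, $B(H)$ is the algebra of bounded
operators on $H$, and $e_1,e_2,\dots$ is the standard basis of $\ell^2(\NN)$.
The Ces\`aro means of $T\in B(H)$ are $M_n(T)=\frac1{n+1}\sum_{k=0}^nT^k$.

\begin{definition}\label{defK}
An operator $T\in B(H)$ is
\begin{enumerate}
\item \emph{Kreiss bounded} with constant $C$ if its spectrum lies in the closed
unit disc and
$$
\|(\la I-T)^{-1}\|\le\frac{C}{|\la|-1}\qquad(|\la|>1);
$$
\item \emph{uniformly Kreiss bounded} with constant $C$ if
$$
\Bigl\|\sum_{k=0}^n\la^{-k-1}T^k\Bigr\|\le\frac{C}{|\la|-1}
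\qquad(n\ge0,\ |\la|>1).
$$
\end{enumerate}
\end{definition}

\begin{definition}
An operator $T\in B(H)$ is
\begin{enumerate}
\item \emph{Ces\`aro square bounded} if, for some $C$,
$$
\sum_{k=0}^n\|T^kx\|^2\le C(n+1)\|x\|^2\qquad(n\ge0,\ x\in H);
$$
\item \emph{strongly Ces\`aro bounded} if, for some $C$,
$$
\sum_{k=0}^n|\langle T^kx,y\rangle|\le C(n+1)\|x\|\,\|y\|
\qquad(n\ge0,\ x,y\in H).
$$
\end{enumerate}
\end{definition}

Uniform Kreiss boundedness implies Kreiss boundedness, which in turn implies
$\|T^n\|=O(n)$, see \cite{LN}. According to a conjecture of Shields \cite{Shi},
the right bound on Hilbert spaces was $O(\sqrt n)$. Spijker, Tracogna and
Welfert \cite{STW} disproved it, and Bonilla and M\"uller showed that it fails
under the uniform condition as well.

\begin{theorem}\cite[Theorem 2.3]{BM}\label{BMthm}
For each $\e>0$, some uniformly Kreiss bounded Hilbert space operator $T$
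satisfies $\|T^n\|\ge\frac13(n+1)^{1-\e}$ for every $n\in\NN$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{BM} the operator is a direct sum of finite weighted shifts, each
glued together from two halves. The Ces\`aro means are split into three blocks.
Two of them are bounded by a result of \cite{BBMP}, and the third is estimated
separately for small and for large $n$. The proof ends with the rotation
invariance of weighted shifts and the characterization of uniform Kreiss
boundedness in \cite[Corollary 3.2]{MSZ}.

\item Cohen, Cuny, Eisner and Lin \cite[Section 4]{CCEL} observed that this
operator is strongly Ces\`aro bounded.

\item Kreiss bounded semigroups on Hilbert spaces with growth $t^{1-\e}$ go back
to Eisner and Zwart \cite{EZ}. Recently Coine, Laforge and Ricard \cite{CLR}
constructed positive ones, acting by translation on weighted $L^p$ spaces. They
establish $A_p$-estimates for the weight and then apply the Schur test.

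\item In the opposite direction, a Kreiss bounded Hilbert space operator
satisfies $\|T^n\|=O(n/\sqrt{\log n})$, as was shown independently in
\cite[Theorem 2.4]{BM} and \cite[Theorem 4.1]{CCEL}. Arnold \cite{A1} improved
this to $O(n^{1-\delta})$, with $\delta>0$ depending on the Kreiss constant; see
also \cite{CLR}.
\end{enumerate}
\end{remark}

Our proof of Theorem \ref{BMthm} starts from the weighted shift $S$ of
Berm\'udez, Bonilla, M\"uller and Peris \cite[Theorem 2.1]{BBMP}, whose powers
grow almost like $\sqrt n$. The step that appears to be new is to pass to
$S^*\otimes S$. This squares the norms of the powers. On the other hand, the
factor $S^*$ can be moved across the inner product, and then only orbits of $S$
have to be estimated. No gluing, block decomposition or distinction of cases is
needed, and none of the results quoted above is used.

\section{About the theorem of Bonilla and M\"uller}

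Fix $0<\e<1$ and put $\eta=(1-\e)/2$. Define $S\in B(\ell^2(\NN))$ by
$$
Se_1=0,\qquad Se_j=\Bigl(\frac{j}{j-1}\Bigr)^{\eta}e_{j-1}\qquad(j\ge2).
$$
It is known that $S$ is Ces\`aro square bounded, see the proof of
\cite[Theorem 2.1]{BBMP} and \cite[Section 3]{CCEL}. A comparison with an
integral suffices to prove it.

\begin{lemma}\label{shift}
For all $n\ge0$ and $x\in\ell^2(\NN)$ we have $\|S^n\|=(n+1)^\eta$ and
\begin{equation}\label{square}
\sum_{k=0}^n\|S^kx\|^2\le\frac{n+1}{\e}\,\|x\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $S^ke_j=(1-k/j)^{-\eta}e_{j-k}$ for $j>k$, and $S^ke_j=0$ for $j\le k$.
For fixed $k$ these vectors are mutually orthogonal. Hence
$\|S^k\|=\|S^ke_{k+1}\|=(k+1)^\eta$, and it is enough to check (\ref{square})
for $x=e_j$. With $m=\min\{n+1,j\}$,
$$
\sum_{k=0}^n\|S^ke_j\|^2
=\sum_{k=0}^{m-1}\Bigl(1-\frac kj\Bigr)^{\e-1}
\le\int_0^m\Bigl(1-\frac tm\Bigr)^{\e-1}dt
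=\frac m\e\le\frac{n+1}{\e},
$$
because $k/j\le t/m$ for $k\le t<k+1$.
\end{proof}

The next result contains Theorem \ref{BMthm}, since for $\e\ge1$ that theorem
holds with $T=I$.

\begin{theorem}\label{main}
The operator $T=S^*\otimes S$ on the Hilbert space
$\ell^2(\NN)\otimes\ell^2(\NN)$ is uniformly Kreiss bounded with constant
$1/\e$, and
$$
\|T^n\|=(n+1)^{1-\e}\qquad(n\ge0).
$$
\end{theorem}

\begin{proof}
First, $\|T^n\|=\|S^{*n}\|\,\|S^n\|=(n+1)^{1-\e}$.

Each of $I\otimes S$ and $S\otimes I$ is an orthogonal sum of copies of $S$, so
both satisfy (\ref{square}). For unit vectors $x,y$ the Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{strong}
\sum_{k=0}^n|\langle T^kx,y\rangle|
=\sum_{k=0}^n\bigl|\bigl\langle(I\otimes S)^kx,\,(S\otimes I)^ky\bigr\rangle\bigr|
\le\frac{n+1}{\e}.
\end{equation}

Now let $|\la|>1$ and $r=1/|\la|$. Writing $r^k=(1-r)\sum_{m\ge k}r^m$ and using
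(\ref{strong}), we get
\begin{align*}
\Bigl|\Bigl\langle\sum_{k=0}^n\la^{-k-1}T^kx,y\Bigr\rangle\Bigr|
&\le r(1-r)\sum_{m=0}^\infty r^m\sum_{k=0}^m|\langle T^kx,y\rangle|\\
&\le\frac{r(1-r)}{\e}\sum_{m=0}^\infty(m+1)r^m
=\frac{1}{\e(|\la|-1)}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
\begin{enumerate}
\item By (\ref{strong}), $T$ is strongly Ces\`aro bounded, and
$\|M_n(\la T)\|\le1/\e$ whenever $n\ge0$ and $|\la|=1$.

\item Pairing two square bounded orbits is a familiar device. Zwart used it to
reprove van Casteren's theorem that an operator is power bounded if it and its
adjoint are Ces\`aro square bounded, see \cite[Sections 1.3 and 2]{CCEL}. In
coordinates, (\ref{strong}) is an instance of the Schur test, the tool used in
\cite{CLR}. Here the tensor product itself supplies the factorization which that
test requires.
\end{enumerate}
\end{remark}

The finite-dimensional estimate \cite[Theorem 2.2]{BM}, from which Theorem
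\ref{BMthm} was originally deduced, now follows with an explicit constant.

\begin{corollary}
Let $0<\eta<1/2$ and $N\ge2$. There is a weighted shift $T_N$ on a Hilbert space
of dimension $2N$ with
$$
\|T_N\|=2^\eta,\qquad\|T_N^{2N-1}\|=N^{2\eta},\qquad
\sup_n\|M_n(T_N)\|\le\frac1{1-2\eta}.
$$
\end{corollary}

\begin{proof}
Take $\e=1-2\eta$ and $f_j=e_j\otimes e_{2N+1-j}$ for $1\le j\le2N$. Then
$Tf_{2N}=0$ and
$$
Tf_j=\Bigl(\frac{j+1}{j}\Bigr)^\eta\Bigl(\frac{2N+1-j}{2N-j}\Bigr)^\eta f_{j+1}
\qquad(1\le j<2N).
$$
Define $T_N$ on the span of the $f_j$ by keeping only the first factor for
$j<N$, neither factor for $j=N$, and only the second factor for $j>N$. This is
the shift of \cite{BM}. Its largest weight is $2^\eta$, and the product of its
weights is $N^{2\eta}$. The omitted factors exceed $1$, so the matrix entries of
$M_n(T_N)$ lie between $0$ and the corresponding entries of $M_n(T)$. Hence
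$\|M_n(T_N)\|\le\|M_n(T)\|\le1/\e$ by (\ref{strong}).
\end{proof}

\section{On the upper estimate for Kreiss bounded operators}

For completeness we also prove the upper estimate of \cite{BM}. The argument is
that of \cite[Theorem 4.1]{CCEL}, except that the weights $1/(k+1)$ replace its
dyadic decomposition. It does not give the stronger bound of \cite{A1}.

\begin{theorem}
If $T\in B(H)$ is Kreiss bounded with constant $C$, then
$$
\|T^n\|\le\sqrt2\,e^2C^2\,\frac{n+1}{\sqrt{\log(n+2)}}\qquad(n\ge0).
$$
\end{theorem}

\begin{proof}
Let $x,y$ be unit vectors and $D=e^2C^2$. The hypothesis gives
$\|\sum_{k\ge0}z^kT^k\|\le C/(1-|z|)$ for $|z|<1$. Apply Parseval's identity on
the circle of radius $r=m/(m+1)$. Since $r^k\ge1/e$ for $0\le k\le m$, we obtain
\begin{equation}\label{orbit}
\sum_{k=0}^m\|T^kx\|^2\le D(m+1)^2=D\sum_{k=0}^m(2k+1)\qquad(m\ge0).
\end{equation}
Put $L=\sum_{k=0}^n\frac1{k+1}\ge\log(n+2)$. The numbers $(k+1)^{-2}$ decrease,
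so (\ref{orbit}) and summation by parts yield
$$
\sum_{k=0}^n\frac{\|T^kx\|^2}{(k+1)^2}
\le D\sum_{k=0}^n\frac{2k+1}{(k+1)^2}\le2DL.
$$
The adjoint $T^*$ is Kreiss bounded with constant $C$, so it also satisfies
(\ref{orbit}). By the Cauchy--Schwarz inequality,
$$
L\,|\langle T^nx,y\rangle|
=\Bigl|\sum_{k=0}^n\Bigl\langle\frac{T^kx}{k+1},\,T^{*(n-k)}y\Bigr\rangle\Bigr|
\le\sqrt{2DL}\cdot\sqrt D\,(n+1).
$$
It remains to divide by $L$.
\end{proof}

\section{Questions}

Suppose that $A,B\in B(H)$ are Ces\`aro square bounded and $A^*B=BA^*$. The
argument for (\ref{strong}) shows that $A^*B$ is strongly Ces\`aro bounded. So
is every Hilbert space operator $R$ such that
\begin{equation}\label{factor}
R^k=V(A^*B)^kW\qquad(k\ge0)
\end{equation}
for some bounded operators $V$ and $W$. Arnold \cite{A2} constructed a uniformly
Kreiss bounded Hilbert space operator which is not strongly Ces\`aro bounded,
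and which therefore has no such representation. We do not know whether this is
the only obstruction.

\begin{question}
Does every strongly Ces\`aro bounded operator on a Hilbert space admit a
representation (\ref{factor})?
\end{question}

\end{document}
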